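\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sep}{\mathscr{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\symd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Integral Menger curvature and half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Strzelecki and von der
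Mosel that a closed surface in $\R^3$ with finite integral Menger curvature
$\M_p$, $p>8$, is of class $C^{1,1-8/p}$, with graph patches whose size depends
only on $p$ and on the energy. The proof measures flatness by comparing the
enclosed region with half-spaces in volume. A single estimate of this kind gives
both the uniform length scale and the exponent $1-8/p$, with no search for good
tetrahedra and no bootstrap. It applies to the boundary, assumed to have finite
area, of any bounded open set that is the interior of its closure. Uniform
Ahlfors regularity and the energy gap at $p=8$ follow along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

The Menger curvature of three points is the reciprocal of the radius of the
circle through them \cite{Me}. Integrating its $p$-th power over all triples in
a one-dimensional set gives an energy that makes sense without any smoothness.
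For $p=2$, sets of finite length and finite energy are rectifiable, by a theorem
of J.C.~L\'eger \cite{Le}. For $p>3$, simple closed curves of finite energy are
of class $C^{1,1-3/p}$, as shown by P.~Strzelecki, M.~Szuma\'nska and
H.~von der Mosel \cite{SSM}.

A two-dimensional theory was developed by Strzelecki and von der Mosel in
\cite{SM}. To a tetrahedron $T$ of volume $V(T)$ and surface area $A(T)$ they
assign the number
\[
\K(T):=\frac{V(T)}{A(T)(\diam T)^2},
\]
with $\K(T)=0$ if the vertices are coplanar. The \emph{integral Menger
curvature} of $\Sigma\subset\R^3$ is
\begin{equation}\label{energy}
\M_p(\Sigma):=\int_{\Sigma^4}\K(x_0,x_1,x_2,x_3)^p\,
d\HH^2(x_0)\,d\HH^2(x_1)\,d\HH^2(x_2)\,d\HH^2(x_3).
\end{equation}
Their main theorem says that for $p>8$ a closed surface with $\M_p(\Sigma)\le E$
is a $C^{1,1-8/p}$ graph in every ball centred on it whose radius is below a
threshold depending only on $E$ and $p$.

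The original proof has three stages. First, a construction with growing and
rotating cones finds well-shaped tetrahedra and leads to a uniform lower bound
for the area in balls. Next, the decay of Jones' $\beta$-numbers gives tangent
planes that are H\"older continuous with exponent $(p-8)/(p+16)$. Finally,
slicing and iteration raise the exponent to $1-8/p$. S.~Kolasi\'nski
\cite{K1,K2} extended the theorem to all dimensions and codimensions and
simplified parts of the argument, keeping the three stages. In \cite{K2} the
initial regularity comes from a theorem of G.~David, C.~Kenig and T.~Toro on
Reifenberg flat sets \cite{DKT}. S.~Blatt and Kolasi\'nski \cite{BK}
characterized finite energy by fractional Sobolev regularity. This offers
another route through the last stage, once the surface is known to be $C^1$.
Recently G.C.~David and V.~Vellis \cite{DV} treated linearly locally
contractible manifolds, building on \cite{K2} and \cite{DKT}. This leaves a
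natural question:
\begin{quote}
\emph{Can the uniform scale and the final exponent be read off from one and the
same estimate?}
\end{quote}

They can, if one studies the region $U$ enclosed by $\Sigma$. We call $\Sigma$ a
\emph{separating surface}, and write $\Sigma\in\Sep$, if it has finite area and
is the boundary of a nonempty bounded open set $U$ that equals the interior of
its closure. The class $\Sep$ contains the closed connected Lipschitz surfaces
and all the admissible surfaces of \cite{SM}; see Section~\ref{sec:class}. For
$p>8$ and $0<E<\infty$ we put
\begin{equation}\label{radii}
\lambda:=1-\frac8p,\qquad
R_0:=\Bigl(\frac{\alpha^p}{E}\Bigr)^{\frac1{p-8}},\qquad
R_1:=\Bigl(\frac{(\alpha\lambda)^p}{E}\Bigr)^{\frac1{p-8}},
\end{equation}
where $\alpha\in(0,1)$ is an absolute constant, fixed in \eqref{alpha}.

\begin{theorem}[Lower bounds for area and diameter]\label{thm:area}
Let $p>8$, $\Sigma\in\Sep$ and $\M_p(\Sigma)\le E$. Then $\diam\Sigma\ge R_0$,
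and
\[
\HH^2(\Sigma\cap B(x,r))\ge\frac\pi2r^2
\qquad\text{for all $x\in\Sigma$ and $0<r\le R_0$.}
\]
\end{theorem}

In \cite{SM} this bound is the input for the regularity theory. Here it is a
by-product, as is the following statement at the scale-invariant exponent.

\begin{theorem}[Energy gap]\label{thm:gap}
The infimum of $\M_8$ over $\Sep$ is positive.
\end{theorem}

The main result is the next one.

\begin{theorem}[Regularity with exponent $1-8/p$]\label{thm:main}
Let $p>8$, $\Sigma\in\Sep$ and $\M_p(\Sigma)\le E$. Then $\Sigma$ is a compact,
embedded, orientable $C^{1,\lambda}$ surface without boundary. Moreover, the
following hold with an absolute constant $C$.
\begin{enumerate}
\item[\rm(i)] $\Sigma$ has a unit normal field $n$ such that, for $x,y\in\Sigma$
with $|x-y|\le R_0$,
\[
|n(x)-n(y)|\le\frac C\lambda\,
\M_p\bigl(\Sigma\cap B(x,4|x-y|)\bigr)^{1/p}\,|x-y|^\lambda .
\]
\item[\rm(ii)] Given $x\in\Sigma$, choose Cartesian coordinates with $x=0$ and
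$n(x)=e_3$, and let $D\subset\R^2$ be the closed disc of radius $R_1$ about $0$.
Then $\Sigma\cap(D\times[-R_1,R_1])$ is the graph of a function
$f\in C^{1,\lambda}(D)$ with $f(0)=0$, $\nabla f(0)=0$, $|\nabla f|\le1/19$ and
\[
|\nabla f(z)-\nabla f(z')|\le\frac C\lambda\,
\M_p\bigl(\Sigma\cap B(x,10R_1)\bigr)^{1/p}\,|z-z'|^\lambda
\qquad\text{for $z,z'\in D$.}
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains Theorems 1.4 and 6.1 of \cite{SM}, together with
the graph estimate of Corollary 6.2 there. Since $ER_0^{p-8}\le1$, it also
implies their Theorem 1.3. Theorems~\ref{thm:area} and~\ref{thm:gap} contain
their Theorems 1.1, 3.1 and 1.2, 3.2, respectively; our $\alpha$ corresponds to
their $\alpha^5$. The applications in \cite[Section 7]{SM} are deduced from
these results, and we do not repeat them.

Here is the idea of the proof. Call a ball \emph{balanced} if $U$ and its
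complement each fill at least one eighth of it. The key estimate,
Theorem~\ref{thm:half}, says that if $B(x,r)$ is balanced, then inside $B(x,2r)$
the set $U$ differs from a half-space by volume at most
$CE^{1/p}r^{3+\lambda}$, and the boundary of that half-space meets $B(x,r)$. We
use this twice.

\emph{Going up in scale}, it shows that the double of a balanced ball is
balanced, as long as $E^{1/p}r^\lambda$ is small. Tiny balanced balls exist near
every point of $\Sigma$ by the intermediate value theorem. So all balls centred
on $\Sigma$ are balanced up to a radius determined by $E$ and $p$. This replaces
the cone construction.

\emph{Going down in scale}, the triangle inequality in $L^1$ compares the
half-spaces at consecutive radii, and a geometric series gives the normal and
its modulus of continuity. The exponent is $\lambda$ from the start, so there is
nothing to bootstrap.

\begin{remark}[Sources of the ideas]
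The use of segments from the inside to the outside to obtain large projections
is taken from \cite{SM}. Choosing a plane by averaging over well-separated
points, as in Lemma~\ref{lem:plane}, goes back to L\'eger \cite{Le} and, in
higher dimensions, to G.~Lerman and J.T.~Whitehouse \cite{LW}; see also
M.~Meurer \cite{Meu}. Those works keep the measure away from lower-dimensional
planes by an upper density bound, for which we substitute a bound on projections.
Lemma~\ref{lem:shadow} is a crude form of the relative isoperimetric inequality,
proved as one usually proves Poincar\'e's inequality on convex sets. The slicing
of a cylinder in Section~\ref{sec:half} is a simple instance of a Poincar\'e
inequality weighted by a distance, cf.~\cite{BS}. The summation in
Section~\ref{sec:osc} is Campanato's argument \cite{Ca}. That H\"older decay of
two-sided flatness coefficients characterizes $C^{1,\lambda}$ domains is known
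in several forms; see E.~Casey \cite{Cas}, Casey, M.~Engelstein and Toro
\cite{CET}, and X.~Tolsa and T.~Wang \cite{TW}. To our knowledge, the half-space
estimate and its use for doubling balanced balls are new. None of the cited
results is used in the proofs.
\end{remark}

\begin{remark}[Scope]
The only property of $\K$ that we use, apart from its invariance under rigid
motions and its scaling, is the lower bound \eqref{Klow}. Hence the theorems
also hold for the integrand $V(T)/(\diam T)^4$ of \cite{K1,K2,BK,DV}. On the
other hand, the method needs an enclosed region, so it does not recover the
results of those papers in higher codimension.
\end{remark}

\section{Notation. The class of separating surfaces}

\subsection{Basic notation}

\textbf{Balls and constants.} Balls $B(x,r)\subset\R^3$ are closed, and
$B_r:=B(0,r)$. The closed disc of radius $r$ about $0\in\R^2$ is $D_r$. We write
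$|A|$ for the volume of $A$, $\chi_A$ for its indicator function, and $\symd$
for the symmetric difference. The letter $C$ stands for absolute constants,
which may change from line to line and never depend on $p$.

\smallskip\noindent\textbf{Shadows.} For $v\ne0$ let $\pi_v$ be the orthogonal
projection onto $v^\perp$. The largest shadow of a compact set $S$ has area
\[
\sigma(S):=\sup_{v\ne0}\HH^2(\pi_v(S)).
\]
Clearly $\sigma(S)\le\HH^2(S)$, and $\sigma(S)\le\pi r^2$ if $S\subset B_r$.

\smallskip\noindent\textbf{Half-spaces.} A \emph{height function} is an affine
function $\ell\colon\R^3\to\R$ with $|\nabla\ell|=1$. It is the signed distance
to the boundary of the half-space $H_\ell:=\{\ell>0\}$.

\subsection{Separating surfaces and balanced balls}\label{sec:class}

We restate the definition of $\Sep$ in the form in which it is used.

\begin{definition}\label{def:sep}
We write $\Sigma\in\Sep$ if $\HH^2(\Sigma)<\infty$ and $\Sigma=\partial U$ for a
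nonempty bounded open set $U\subset\R^3$ such that every point of $\Sigma$ is a
limit of points of $\R^3\setminus\overline U$. Having fixed $U$, we call a ball
$B$ \emph{balanced} if
\[
\tfrac18|B|\le|U\cap B|\le\tfrac78|B|.
\]
\end{definition}

The condition on exterior points cannot be omitted. Removing a closed segment
from an open ball changes the boundary but not its energy.

\begin{example}[Admissible surfaces]
An admissible surface in the sense of \cite[Definition 2.4]{SM} is the connected
boundary of a bounded domain $U$. It has finite area and satisfies a lower
density bound, and each point of a dense subset is the vertex of a small double
cone with one half in $U$ and the other outside $\overline U$. The vertices are
limits of exterior points, hence so are all points of $\Sigma$. Thus
$\Sigma\in\Sep$. We shall not need connectedness, the density bound or the
cones.
\end{example}

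\begin{example}[Topological surfaces]
By the Jordan--Brouwer theorem, the complement of a compact connected
topological surface without boundary in $\R^3$ has two components, and the
surface is the boundary of each. Such a surface belongs to $\Sep$ if its area is
finite, in particular if it is Lipschitz.
\end{example}

\subsection{The energy and two elementary lemmata}

Each face of a tetrahedron $T$ has area at most $\frac12(\diam T)^2$, so
\begin{equation}\label{Klow}
\K(T)\ge\frac{V(T)}{2(\diam T)^4}.
\end{equation}
For $p\ge8$ and $\lambda=1-8/p$ we define the normalized local energy
\begin{equation}\label{eps}
\eps(x,r):=r^\lambda\,\M_p\bigl(\Sigma\cap B(x,4r)\bigr)^{1/p},
\qquad x\in\R^3,\ r>0.
\end{equation}
Since $\M_p(\tau S)=\tau^{8-p}\M_p(S)$, this number is unchanged when a
similarity is applied to both $\Sigma$ and $B(x,r)$.

The first lemma says that $\Sigma$ casts a large shadow wherever both $U$ and
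its complement are large.

\begin{lemma}\label{lem:shadow}
If $\Sigma=\partial U\in\Sep$ and $Z$ is a compact convex set of diameter $d$,
then
\[
|Z\cap U|\,|Z\setminus U|\le\frac{4\pi}3\,d^4\,\sigma(\Sigma\cap Z).
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\int_{B_d}|A_v|\,dv$, where
$A_v:=\{a\in Z\cap U: a+v\in Z\setminus U\}$. If $a\in A_v$, the segment
$[a,a+v]$ meets $\Sigma\cap Z$, so $\pi_v(a)\in\pi_v(\Sigma\cap Z)$. Every line
meets $Z$ in length at most $d$. Therefore $|A_v|\le d\,\sigma(\Sigma\cap Z)$.
\end{proof}

The second lemma says that half-spaces close in volume have close height
functions.

\begin{lemma}\label{lem:compare}
Let $\ell,\ell'$ be height functions with $|\ell(0)|\le\frac12$ and
$|\ell'(0)|\le4$, and let $\omega:=|(H_\ell\symd H_{\ell'})\cap B_1|$. Then
\[
|\ell(0)-\ell'(0)|\le18\,\omega,\qquad |\nabla\ell-\nabla\ell'|\le5\,\omega .
\]
\end{lemma}

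\begin{proof}
Write $\ell(y)=\nu\cdot y+t$ and $\ell'(y)=\nu'\cdot y+t'$. The volume and the
first moment of $H_\ell\cap B_1$ are
\[
\phi(t):=\pi\int_{-t}^\infty(1-s^2)_+\,ds
\qquad\text{and}\qquad
\int_{H_\ell\cap B_1}y\,dy=\psi(t)\,\nu,\quad
\psi(t):=\frac\pi4(1-t^2)_+^2 .
\]
Each differs from its counterpart for $\ell'$ by at most $\omega$. The function
$\phi$ is nondecreasing, with $\phi'\ge1$ on $[-\frac34,\frac34]$. As
$|t|\le\frac12$ and $|t-t'|\le\frac92$, we get
$\omega\ge\min\{|t-t'|,\frac14\}\ge|t-t'|/18$. Next,
$|\psi(t)\nu-\psi(t')\nu'|\le\omega$ implies $|\psi(t)-\psi(t')|\le\omega$, and
hence $\psi(t)|\nu-\nu'|\le2\omega$. Finally $\psi(t)\ge9\pi/64>2/5$.
\end{proof}

\section{From energy bounds to balanced balls}\label{sec:bal}

In Sections~\ref{sec:bal} and~\ref{sec:half} we assume that $p\ge8$,
$\Sigma=\partial U\in\Sep$ and $\M_p(\Sigma)\le E<\infty$. The uniform length
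scale comes from the following result.

\begin{theorem}[Small balls are balanced]\label{thm:bal}
There is an absolute constant $\eps_0\in(0,1]$ such that $B(x,r)$ is balanced
whenever $x\in\Sigma$ and $E^{1/p}r^\lambda\le\eps_0$.
\end{theorem}

It rests on the key estimate, which we prove in the next section. Note that the
centre of the ball need not lie on $\Sigma$, and that no smallness is assumed.

\begin{theorem}[Good half-spaces]\label{thm:half}
There is an absolute constant $C_1\ge1$ such that for every balanced ball
$B(x,r)$ there is a height function $\ell$ with
\begin{equation}\label{half}
|\ell(x)|\le r\qquad\text{and}\qquad
\bigl|(U\symd H_\ell)\cap B(x,2r)\bigr|\le C_1\,\eps(x,r)\,r^3 .
\end{equation}
\end{theorem}

\begin{corollary}[Doubling]\label{cor:double}
Let $\eps_0:=1/C_1$. If $B(x,r)$ is balanced and $\eps(x,r)\le\eps_0$, then
$B(x,2r)$ is balanced.
\end{corollary}

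\begin{proof}
A cap of height $r$ takes up the fraction $\frac5{32}$ of a ball of radius $2r$.
Since $|\ell(x)|\le r$, the half-space in \eqref{half} fills between
$\frac5{32}$ and $\frac{27}{32}$ of $B(x,2r)$. The error in \eqref{half} is at
most $r^3<\frac1{32}|B(x,2r)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Let $\eta>0$, and pick points $a\in U$ and $b\notin\overline U$ in $B(x,\eta)$.
Take $k\in\mathbb N$ so large that, for $s:=2^{-k}r$, the ball $B(a,s)$ lies in
$U$ and $B(b,s)$ misses $U$. By continuity, $U$ fills exactly half of $B(x',s)$
for some $x'\in[a,b]$. We have $\eps(x',\rho)\le E^{1/p}r^\lambda\le\eps_0$ for
all $\rho\le r$, so $k$ applications of Corollary~\ref{cor:double} show that
$B(x',r)$ is balanced. Since $|x'-x|\le\eta$ and $|U\cap B(x',r)|$ is continuous
in $x'$, letting $\eta\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
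For $p=8$ we have $\lambda=0$. If $\M_8(\Sigma)\le\eps_0^8$, then by
Theorem~\ref{thm:bal} all balls centred on $\Sigma$ are balanced, however large.
This is impossible, as $U$ is bounded.
\end{proof}

\section{Good half-spaces: Proof of Theorem~\ref{thm:half}}\label{sec:half}

We first find a plane that is close to most of $\Sigma$. We then show that on
either side of this plane $\chi_U$ is nearly constant. By scaling we may assume
that the balanced ball is $B_1$. We write $\eps:=\eps(0,1)$, so that
$\M_p(\Sigma\cap B_4)=\eps^p$, and let $\mu$ be the restriction of $\HH^2$ to
$\Sigma$.

\subsection{Choosing the plane}

\begin{lemma}\label{lem:plane}
There is a plane $P$ that meets $B_1$ and satisfies
\begin{equation}\label{plane}
\int_{B_4}\dist(y,P)^p\,d\mu(y)\le(C\eps)^p .
\end{equation}
\end{lemma}

\begin{proof}
As $B_1$ is balanced, $|B_1\cap U|\,|B_1\setminus U|\ge\frac7{64}|B_1|^2$, and
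Lemma~\ref{lem:shadow} gives $\sigma(\Sigma\cap B_1)\ge7\pi/768>5\delta$, where
$\delta:=1/200$. The part of $B_1$ within distance $\delta$ of a line casts
shadows of area at most $4\delta$. Hence
\begin{equation}\label{line}
\mu\bigl(\{y\in B_1:\dist(y,L)>\delta\}\bigr)\ge\delta
\qquad\text{for every line $L$.}
\end{equation}
Let $G$ be the set of triples $(x_0,x_1,x_2)$ in $\Sigma\cap B_1$ such that
$|x_1-x_0|>\delta$ and $x_2$ is at distance more than $\delta$ from the line
through $x_0$ and $x_1$. By \eqref{line}, each of the three points can be chosen
in turn from a set of measure at least $\delta$; for $x_1$, use any line through
$x_0$. Thus $(\mu\otimes\mu\otimes\mu)(G)\ge\delta^3$, and by Fubini's theorem
some triple in $G$ satisfies
\[
\int_{B_4}\K(x_0,x_1,x_2,y)^p\,d\mu(y)\le\delta^{-3}\eps^p\le(\eps/\delta)^p .
\]
Let $P$ be the plane through this triple. For $y\in B_4$ the tetrahedron
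$(x_0,x_1,x_2,y)$ has diameter at most $5$ and volume at least
$\delta^2\dist(y,P)/6$. So $\dist(y,P)\le C\,\K(x_0,x_1,x_2,y)$ by \eqref{Klow},
and \eqref{plane} follows.
\end{proof}

\subsection{The two sides of the plane}

Rotate the coordinates so that $P=\{y_3=t\}$; then $|t|\le1$. We work in the
cylinder $D_2\times[-3,3]$, which lies in $B_4$.

\step{Step 1 (shadows of the far part of $\Sigma$).} For $s>0$ put
\[
S_s:=\{y\in\Sigma\cap B_4:\dist(y,P)\ge s\},\qquad m(s):=\sigma(S_s).
\]
We have $m(s)\le16\pi$, and $m(s)\le\mu(S_s)\le(C\eps/s)^p$ by \eqref{plane}. As
$p\ge2$, it follows that $m(s)\le16\pi\min\{1,(C\eps/s)^2\}$. Since $m$ is
nonincreasing, we obtain
\begin{equation}\label{m}
m(1)\le\int_0^\infty m(s)\,ds\le C\eps .
\end{equation}

\step{Step 2 (the top of the cylinder).} The block $W:=D_2\times[2,3]$ is at
distance at least $1$ from $P$. Lemma~\ref{lem:shadow} and \eqref{m} give
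$|W\cap U|\,|W\setminus U|\le Cm(1)\le C\eps$. One of the two factors is at
least $|W|/2=2\pi$, so the other is at most $C\eps$. That is,
\begin{equation}\label{top}
\int_W|\chi_U-c_+|\le C\eps\qquad\text{for some $c_+\in\{0,1\}$.}
\end{equation}

\step{Step 3 (descending to the plane).} Let $t<s<2\le s'\le3$ and $z\in D_2$.
If $\chi_U(z,s)\ne\chi_U(z,s')$, the vertical segment between these two points
meets $S_{s-t}$. This happens for a set of $z$ of area at most $m(s-t)$, whence
\[
\int_{D_2}|\chi_U(z,s)-c_+|\,dz\le m(s-t)+\int_{D_2}|\chi_U(z,s')-c_+|\,dz .
\]
Integrating over $s'\in[2,3]$ and $s\in(t,2)$, and using \eqref{m} and
\eqref{top}, we get the first of the two estimates
\begin{equation}\label{sides}
\int_{D_2\times(t,2)}|\chi_U-c_+|\le C\eps,\qquad
\int_{D_2\times(-2,t)}|\chi_U-c_-|\le C\eps .
\end{equation}
The second, with some $c_-\in\{0,1\}$, follows by reflection.

\step{Step 4 (conclusion).} Note that $B_2\subset D_2\times[-2,2]$. If
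$c_+\ne c_-$, then \eqref{sides} gives \eqref{half} for
$\ell(y):=(c_+-c_-)(y_3-t)$. If $c_+=c_-$, then one of $B_1\cap U$ and
$B_1\setminus U$ has volume at most $C\eps$. As $B_1$ is balanced, this forces
$|B_2|\le C\eps$, and \eqref{half} holds trivially for $\ell(y):=y_3-t$. \qed

\section{Flatness and oscillation of the normals}\label{sec:osc}

From now on $p>8$, $\Sigma\in\Sep$ and $\M_p(\Sigma)\le E$. We call a radius
$r>0$ \emph{small} if $E^{1/p}r^\lambda\le\eps_0$. For $x\in\Sigma$ and small
$r$, the ball $B(x,r)$ is balanced by Theorem~\ref{thm:bal}. We fix a height
function $\ell_{x,r}$ satisfying \eqref{half} and put
$n_{x,r}:=\nabla\ell_{x,r}$.

\begin{theorem}[Convergence of the half-spaces]\label{thm:osc}
The limit $n(y):=\lim_{s\to0}n_{y,s}$ exists for every $y\in\Sigma$. There is an
absolute constant $C_2\ge1$ such that, for $x\in\Sigma$, small $r$ and
$y\in\Sigma\cap B(x,r)$,
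\begin{equation}\label{flat}
|n_{x,r}\cdot(y-x)|\le C_2\,\eps(x,r)\,r,\qquad
|n_{x,r}-n(y)|\le\frac{C_2}\lambda\,\eps(x,r).
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$, $r$ and $y$ as in the statement. For $s\le r/2$ we have
$B(y,4s)\subset B(x,4r)$, and so
\begin{equation}\label{decay}
\eps(y,s)\le(s/r)^\lambda\,\eps(x,r).
\end{equation}

\step{Step 1 (neighbouring scales).} Let $r/4\le s\le r/2$. The ball $B(y,2s)$
lies in $B(x,2r)$, so in it both $H_{\ell_{x,r}}$ and $H_{\ell_{y,s}}$
approximate $U$. By \eqref{half} and \eqref{decay},
\[
\bigl|(H_{\ell_{x,r}}\symd H_{\ell_{y,s}})\cap B(y,2s)\bigr|
\le C\eps(x,r)\,s^3 .
\]
Moreover $|\ell_{y,s}(y)|\le s$ and $|\ell_{x,r}(y)|\le2r\le8s$. We may
therefore apply Lemma~\ref{lem:compare}, rescaled to $B(y,2s)$, and obtain
\begin{equation}\label{onestep}
|\ell_{x,r}(y)-\ell_{y,s}(y)|\le C\eps(x,r)\,r,\qquad
|n_{x,r}-n_{y,s}|\le C\eps(x,r).
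\end{equation}

\step{Step 2 (summation).} Now let $0<s\le r/2$, and choose $k\ge1$ with
$2^{-k-1}r<s\le2^{-k}r$. Put $r_j:=2^{-j}r$ for $0\le j<k$, and $r_k:=s$. Step 1
applies to each consecutive pair in the sequence
$\ell_{x,r_0},\ell_{y,r_1},\dots,\ell_{y,r_k}$. Adding up, and using
\eqref{decay} and $1-2^{-\lambda}\ge\lambda/2$, we find
\begin{align}
|\ell_{x,r}(y)-\ell_{y,s}(y)|&\le C\eps(x,r)\,r\sum_{j\ge0}2^{-j}
\le C\eps(x,r)\,r,\label{sum1}\\
|n_{x,r}-n_{y,s}|&\le C\eps(x,r)\sum_{j\ge0}2^{-j\lambda}
\le\frac C\lambda\,\eps(x,r).\label{sum2}
\end{align}

\step{Step 3 (the limit).} Since $\eps(y,r)\le E^{1/p}r^\lambda\to0$ as $r\to0$,
estimate \eqref{sum2} with $x=y$ shows that $n_{y,s}$ converges as $s\to0$.
Letting $s\to0$ in \eqref{sum2} gives the second inequality in \eqref{flat}. As
$|\ell_{y,s}(y)|\le s$, the same limit in \eqref{sum1} gives
$|\ell_{x,r}(y)|\le C\eps(x,r)\,r$. This holds also for $y=x$, and
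$n_{x,r}\cdot(y-x)=\ell_{x,r}(y)-\ell_{x,r}(x)$. The first inequality follows.
\end{proof}

\begin{corollary}\label{cor:osc}
If $x,y\in\Sigma$ and $r:=|x-y|>0$ is small, then
\begin{equation}\label{osc}
|n(x)-n(y)|\le\frac{2C_2}\lambda\,\eps(x,r),\qquad
|n(x)\cdot(y-x)|\le\frac{2C_2}\lambda\,\eps(x,r)\,r .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{flat}, both $n(x)$ and $n(y)$ lie within $C_2\eps(x,r)/\lambda$ of
$n_{x,r}$. Combine this with the first inequality in \eqref{flat}.
\end{proof}

\section{Uniform Ahlfors regularity and graph patches}

It remains to see that a flat piece of $\Sigma$ has no holes. This is again a
consequence of balance.

\begin{lemma}[Large projections]\label{lem:proj}
Suppose that $B_r$ is balanced and that $|y_3|\le r/20$ for all
$y\in\Sigma\cap B_r$. Then the projection of $\Sigma\cap B_r$ to
$\R^2=e_3^\perp$ contains $D_{9r/10}$.
\end{lemma}

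\begin{proof}
The two caps $\{y\in B_r:\pm y_3>r/20\}$ are connected and miss $\Sigma$, so
each either lies in $U$ or misses $U$. The rest of $B_r$ has volume at most
$\pi r^3/10<\frac18|B_r|$. Since $B_r$ is balanced, exactly one cap lies in $U$.
For $z\in D_{9r/10}$ the points $(z,\pm r/10)$ belong to different caps, so the
segment between them meets $\Sigma\cap B_r$.
\end{proof}

We now fix the constant in \eqref{radii}:
\begin{equation}\label{alpha}
\alpha:=\min\Bigl\{\frac{\eps_0}4,\ \frac1{320\,C_2}\Bigr\}.
\end{equation}
The radii $R_0$ and $R_1$ are characterized by $E^{1/p}R_0^\lambda=\alpha$ and
$E^{1/p}R_1^\lambda=\alpha\lambda$. In particular, $R_0$ and $4R_1$ are small.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $x\in\Sigma$ and $r\le R_0$, and choose coordinates with $x=0$ and
$n_{x,r}=e_3$. The ball $B_r$ is balanced, and by \eqref{flat} we have
$|y_3|\le C_2\alpha r\le r/20$ on $\Sigma\cap B_r$. By Lemma~\ref{lem:proj}, the
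set $\Sigma\cap B_r$ has area at least $\frac{81}{100}\pi r^2$ and diameter at
least $\frac95r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality in (i) is the first half of \eqref{osc}. We prove (ii) and, in
doing so, check that $n$ is normal to $\Sigma$. Write $R:=R_1$, and assume that
$x=0$ and $n(x)=e_3$.

\step{Step 1 (a Lipschitz graph).} For $r\le4R$ and $y\in\Sigma$ we have
$\eps(y,r)\le4\alpha\lambda$, so that $2C_2\eps(y,r)/\lambda\le1/40$. Thus
\eqref{osc} gives, for all $y,y'\in\Sigma\cap B_{2R}$,
\begin{equation}\label{near}
|n(y)-e_3|\le\frac1{40},\qquad |n(y)\cdot(y'-y)|\le\frac1{40}|y'-y|,
\end{equation}
and consequently
\begin{equation}\label{cone}
|y_3'-y_3|\le\frac1{20}|y'-y| .
\end{equation}
So the projection to $\R^2$ is injective on $\Sigma\cap B_{2R}$. Taking $y=0$ in
\eqref{cone}, we see that Lemma~\ref{lem:proj} applies with $r=2R$. Hence over
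$D_{9R/5}$ the set $\Sigma\cap B_{2R}$ is the graph of a function $f$ with
$f(0)=0$. For $F(z):=(z,f(z))$, inequality \eqref{cone} yields
\begin{equation}\label{lip}
|F(z')-F(z)|\le\frac{20}{19}|z'-z|,\qquad |f(z')-f(z)|\le\frac1{19}|z'-z| .
\end{equation}
The cylinder $D_R\times[-R,R]$ lies in $B_{2R}$, so its intersection with
$\Sigma$ is exactly $F(D_R)$.

\step{Step 2 (the gradient).} Let $z\in D_R$ and $\nu:=n(F(z))$. By \eqref{osc}
and \eqref{lip},
\[
\nu\cdot\bigl(F(z')-F(z)\bigr)=O(|z'-z|^{1+\lambda})\qquad\text{as $z'\to z$.}
\]
Since $\nu_3\ge39/40$ by \eqref{near}, the function $f$ is differentiable at
$z$, with
\[
\nabla f(z)=-\frac{(\nu_1,\nu_2)}{\nu_3}.
\]
In particular $\nabla f(0)=0$, and $\nu$ is normal to the graph at $F(z)$. Also
$|\nabla f|\le1/19$ by \eqref{lip}. The map
$\nu\mapsto(\nu_1,\nu_2)/\nu_3$ is $2$-Lipschitz on $B(e_3,1/40)$. For distinct
$z,z'\in D_R$ and $r:=|F(z)-F(z')|$ we therefore get from \eqref{osc}
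\[
|\nabla f(z)-\nabla f(z')|\le\frac{4C_2}\lambda\,
\M_p\bigl(\Sigma\cap B(F(z),4r)\bigr)^{1/p}\,r^\lambda .
\]
By \eqref{lip}, $r\le\frac{20}{19}|z-z'|$ and
$|F(z)|+4r\le9\cdot\frac{20}{19}R<10R$. This proves (ii).

As $x\in\Sigma$ was arbitrary, the compact set $\Sigma$ is an embedded
$C^{1,\lambda}$ surface without boundary. The continuous unit normal field $n$
orients it.
\end{proof}

\end{document}
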